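\documentclass[reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,booktabs}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\dif}{\,\mathrm d}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cG}{\mathcal G}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fj}{\mathfrak j}
\newcommand{\sfc}{\mathsf c}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}
\DeclareMathOperator{\Div}{div}

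\begin{document}

\title[Large-time behavior of nonlinear kinetic equations]
{Large-Time Behavior of Nonlinear Kinetic Fokker--Planck Equations at and beyond the Critical Exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the kinetic fast-diffusion and porous-medium equation on $\R^{2d}$,
\[
\partial_tf+v\cdot\nabla_xf=\Delta_vf^m .
\]
Mass is conserved for $m\geq1-1/d$, whereas the self-similar profile of Brigati, Carlier and Dolbeault is available only for $|m-1|<1/d$. We determine the large-time behavior in $L^1$, for all nonnegative integrable data, in all the remaining cases. For $m=1-1/d$, $d\ge2$, the solution follows an explicit $N$-wave in the variable $\log|(x,v)|$. If the datum is bounded and compactly supported, then $\log\|f(t)\|_\infty\sim-Ct^{2d/(2d-1)}$, with an explicit constant depending only on $d$ and the mass. For $m=1+1/d$, the solution approaches a universal profile with logarithmic corrections, and velocities grow like $(\log t)^{3/8}$. For $m>1+1/d$, the velocity distribution converges without rescaling. The solution is then asymptotic to a field of Barenblatt profiles weighted by the limit, and the attainable limits are dense in $L^1_+(\R^d)$.
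\end{abstract}

\keywords{nonlinear kinetic Fokker--Planck equations; critical fast diffusion; porous-medium equation; large-time behavior; hydrodynamic limit}

\maketitle

\section{Introduction}

Nonnegative integrable solutions of $\partial_tu=\Delta u^m$ on $\R^n$ approach the Barenblatt solution of the same mass whenever $m>(1-2/n)_+$; see \cite{FK80,V07}. At the endpoint $m=1-2/n$, $n\geq3$, mass is still conserved, but there is no Barenblatt solution and the decay is faster than exponential \cite{K93,GPV00}.

The kinetic counterpart of this equation is
\begin{equation}\label{eq:main}
\partial_tf+v\cdot\nabla_xf=\Delta_vf^m,\qquad f(0)=f_0,\qquad z=(x,v)\in\R^d\times\R^d .
\end{equation}
Put $\lambda=d(m-1)$. A self-similar solution of \eqref{eq:main} with constant mass has velocities of size $t^{(1-\lambda)/(2+2\lambda)}$, and this exponent is finite and positive exactly when $|\lambda|<1$. In that window Brigati, Carlier and Dolbeault \cite{BCD26} found an explicit fundamental solution and proved that it attracts a class of solutions. The equation itself makes sense in a larger range. In particular, Hao, Wu and Zhang \cite{HWZ26} proved well-posedness and conservation of mass for fast diffusion down to $m=1-1/d$, including the endpoint when $d\geq2$.

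This raises the question of what solutions do when they keep their mass but have no self-similar profile to approach. The exponents concerned are $m=1-1/d$ and the whole half-line $m\geq1+1/d$, which contains $m=2$ in every dimension. We answer the question for all of them, with no symmetry, boundedness or moment assumption. The resulting picture is the following.

\begin{center}
\begin{tabular}{llll}
\toprule
exponent & size of velocities & profile determined by & \\
\midrule
$m=1-1/d$ & $\log|v|\asymp t^{2d/(2d-1)}$ & the mass & Theorem \ref{thm:low}\\
$|m-1|<1/d$ & $|v|\asymp t^{(1-\lambda)/(2+2\lambda)}$ & the mass & \cite{BCD26}\\
$m=1+1/d$ & $|v|\asymp(\log t)^{3/8}$ & the mass & Theorem \ref{thm:crit}\\
$m>1+1/d$ & $|v|\asymp1$ & a function $n_\infty\in L^1_+(\R^d)$ & Theorem \ref{thm:super}\\
\bottomrule
\end{tabular}
\end{center}

\subsection{Assumptions and main results}

Throughout, $N=2d$, and either $m>1$, or $d\geq2$ and $m=1-1/d$. We write $L^1_+$ for the nonnegative integrable functions. The \emph{solution} with datum $f_0\in L^1_+(\R^N)$ is $f(t)=S_tf_0$, where $S_t$ is the $L^1$-contraction semigroup of Proposition \ref{prop:sg}. For bounded data, it is the unique bounded mass-preserving renormalized kinetic solution in the sense of \cite{HWZ26}. For general data, it is the $L^1$ limit of such solutions. We assume $M:=\int f_0>0$.

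When $m=1-1/d$, equation \eqref{eq:main} has the singular stationary solutions
\begin{equation}\label{eq:W}
W_c(z):=\Big(\frac{d-1}{c\,q_c(z)}\Big)^d,\qquad q_c(z):=c^2|x|^2+|v-cx|^2,\qquad c>0 .
\end{equation}
Each has infinite mass. The asymptotic profile is obtained by letting $c$ vary slowly and cutting off an inner region. Set
\begin{equation}\label{eq:R}
\Theta:=(d-1)^d|\mathbb S^{N-1}|,\qquad R(t):=\frac{N-1}{N}\Big(\frac{\Theta\,t^N}{NM}\Big)^{\frac1{N-1}},
\end{equation}
and
\[
\cW(t,z):=W_{c(t,z)}(z)\,\1_{\{\log|z|>R(t)\}},\qquad c(t,z):=\frac{N\log|z|}{(N-1)\,t}.
\]

\begin{theorem}[The lower critical exponent]\label{thm:low}
Let $d\geq2$ and $m=1-1/d$. For every $f_0\in L^1_+$ of mass $M$,
\begin{equation}\label{eq:low1}
\lim_{t\to\infty}\|f(t)-\cW(t)\|_{1}=0 .
\end{equation}
If $f_0$ is also bounded and compactly supported, then
\begin{equation}\label{eq:low2}
\lim_{t\to\infty}\frac{\log\|f(t)\|_{\infty}}{R(t)}=-2d .
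\end{equation}
\end{theorem}

\begin{theorem}[The upper critical exponent]\label{thm:crit}
Let $d\geq1$ and $m=1+1/d$. For every $f_0\in L^1_+$ of mass $M$, we have $\|f(t)-\mathcal B(t)\|_1\to0$ as $t\to\infty$, where
\begin{equation}\label{eq:B}
\mathcal B(t,x,v):=\frac1{t^d}\left(\frac{C_M}{(\log t)^{1/4}}-\frac{|v-x/t|^2}{2(d+1)}-\frac{3|x|^2}{16(d+1)\,t^2\log t}\right)_+^d
\end{equation}
and $C_M$ is the constant for which $\mathcal B(t)$ has mass $M$.
\end{theorem}

For $m\geq1+1/d$, let
\begin{equation}\label{eq:G}
b:=\frac3{\lambda+2}\in(0,1],\qquad G_n(w):=\Big(C(n)-\frac{(m-1)b}{2m}|w|^2\Big)_+^{\frac1{m-1}},
\end{equation}
where $C(n)$ is fixed by $\int_{\R^d}G_n=n\geq0$.

\begin{theorem}[Freezing of velocities]\label{thm:super}
Let $d\geq1$ and $m>1+1/d$. For every $f_0\in L^1_+$, the velocity marginal $\int f(t)\dif x$ converges in $L^1(\R^d)$ to a function $n_\infty$, and
\begin{equation}\label{eq:super}
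\lim_{t\to\infty}\iint\Big|f(t,x,v)-t^{-db}\,G_{n_\infty(x/t)}\Big(\frac{tv-x}{t^b}\Big)\Big|\dif x\dif v=0 .
\end{equation}
The map $f_0\mapsto n_\infty$ preserves mass and order, is an $L^1$ contraction, and has dense range in $L^1_+(\R^d)$. If $f_0\in C_c^\infty$, the integral in \eqref{eq:super} is $O(t^{-\sigma})$ for every $\sigma<\min\{2b,1-b\}/\max\{m,2\}$.
\end{theorem}

Thus the loss of memory of the initial datum ends exactly at $m=1+1/d$. Beyond that exponent the motion is still not asymptotically free, because the profile keeps spreading in $x-tv$ at the rate $t^b$. We do not claim that the rate in Theorem \ref{thm:super} is optimal, and we do not treat $m<1-1/d$.

\subsection{Probabilistic interpretation}

When $M=1$, \eqref{eq:main} is the forward equation of
\begin{equation}\label{eq:sde}
\mathrm dX_t=V_t\dif t,\qquad \mathrm dV_t=\sqrt{2f(t,X_t,V_t)^{m-1}}\dif B_t,\qquad \mathrm{Law}(X_t,V_t)=f(t,z)\dif z;
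\end{equation}
see \cite[Section 1.2]{HWZ26}. The three theorems give three limit laws for the velocity.

\begin{corollary}[Limit laws]\label{cor:prob}
Let $M=1$ and let $(X_t,V_t)$ have density $f(t)$. As $t\to\infty$:
\begin{enumerate}
\item[(i)] if $m=1-1/d$, then $\mathbb P(\log|V_t|>yR(t))\to y^{1-2d}$ for every $y\geq1$;
\item[(ii)] if $m=1+1/d$, then $(\log t)^{-3/8}V_t$ converges in law to the density proportional to $\big(C_1-\frac{3|\xi|^2}{16(d+1)}\big)_+^{3d/2}$, where $C_1$ is the constant in \eqref{eq:B} for $M=1$;
\item[(iii)] if $m>1+1/d$, then the law of $V_t$ converges in total variation. If moreover $f_0$ is bounded and compactly supported and $(X,V)$ solves \eqref{eq:sde}, then $V_t$ converges almost surely.
\end{enumerate}
\end{corollary}

\subsection{Proof strategy}

Most of the work concerns Theorem \ref{thm:low}. At $m=1-1/d$ the equation is invariant under the mass-preserving dilations of phase space. In the variable $\rho=\log|z|$, it therefore becomes a translation-invariant conservation law on the cylinder $\R\times\mathbb S^{N-1}$. The state $W_c$ carries mass $\theta=\Theta c^{-N}$ per unit of $\rho$ and transports it outwards with speed $c$. We prove that on large scales the density $\theta$ solves
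\begin{equation}\label{eq:cl}
\partial_s\theta+\partial_rA(\theta)=0,\qquad A(\theta):=\Theta^{1/N}\theta^{1-1/N},
\end{equation}
with a Dirac mass as initial datum. The profile $\cW$ corresponds to the entropy solution, and $R(t)$ is the position of its shock.

Equation \eqref{eq:main} does not preserve radial symmetry in $z$, so there is no reduction to one space variable. Three observations replace such a reduction. First, the $W_c$ are strictly ordered and fill all positive values, so they generate a complete family of entropies. Second, these entropies dissipate only velocity derivatives of the local value of $c$, but a solution with no dissipation must have $c$ constant in all variables. Third, a scaling symmetry and $L^1$ contraction bound the flux through every sphere by $C/t$. The last two facts give a pointwise decay estimate of the correct order, which prevents mass from staying concentrated in the limit.

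For $m\geq1+1/d$ we use the variables $x/t$ and $t^{-b}(tv-x)$. Transport then carries the factor $t^{b-1}$. This factor is integrable in $\log t$ when $m>1+1/d$, and Galilean invariance bounds the derivative that it multiplies. At $m=1+1/d$ the factor equals one, and a diffusion limit takes place in the time $\log t$.

\subsection{Related results}

The closest work is \cite{BCD26}. It proves convergence to the fundamental solution for $0<|m-1|<1/d$ and data trapped between two self-similar profiles. The observation that the pressure equation preserves quadratic polynomials is made there, and it is the source of the explicit solutions of Section \ref{sec:sg}. Our change of variables for $m\geq1+1/d$ is of the same kind as the one used there. We take from \cite{HWZ26} the solution concept and the existence theorem for uniformly elliptic coefficients.

Bouin, Dolbeault and Mellet \cite{BDM26} prove well-posedness and diffusion limits for the equation with linear friction. At $m=1+1/d$, our change of variables leads to their equation, and we meet the same limit equation. Our rescaled data concentrate to a Dirac mass, so we give a direct proof, using the div--curl argument of Marcati and Milani \cite{MM90}. For the equation with friction, Carrillo, Koo and Song \cite{CKS26} obtain exponential relaxation under a priori bounds on macroscopic quantities. To our knowledge, none of the three regimes above has been described before for \eqref{eq:main}.

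For the parabolic equation with $m=1-2/n$, the law $\log\|u(t)\|_\infty\sim-Ct^{n/(n-2)}$ and the role of a first-order equation in $\log|x|$ were found formally by King \cite{K93}. They were proved for radial solutions by Galaktionov, Peletier and V\'azquez \cite{GPV00}. Theorem \ref{thm:low} is the kinetic analogue, with a different exponent and a different proof. Using stationary solutions in place of Kruzhkov's constants is an idea from the theory of heterogeneous conservation laws \cite{AP05,D09} and of attractive particle systems \cite{R91}. Our flux bound adapts the homogeneity argument of B\'enilan and Crandall \cite{BC81}. Source solutions of scalar conservation laws are studied in \cite{LP84}.

\subsection*{Structure}
Section \ref{sec:sg} presents the semigroup and the explicit solutions. Section \ref{sec:le} contains the local estimates at $m=1-1/d$, and Section \ref{sec:low} proves Theorem \ref{thm:low}. Section \ref{sec:pme} proves Theorems \ref{thm:crit} and \ref{thm:super} and Corollary \ref{cor:prob}. The appendices construct the semigroup and identify the source solution of \eqref{eq:cl}.

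\section{The semigroup and explicit solutions}\label{sec:sg}

We write $Y=\partial_t+v\cdot\nabla_x$. A derivative placed before square brackets acts on the composite function.

\subsection{Chain rule and comparison}

Let $u\in L^\infty_\loc$ and $\nabla_vu,F\in L^2_\loc$ satisfy $Yu=\Div_vF$ in an open set. For a $C^2$ function $B(z,u)$,
\begin{equation}\label{eq:chain}
Y[B(z,u)]=(v\cdot\nabla_xB)(z,u)+\Div_v[\partial_uB(z,u)F]-F\cdot\nabla_v[\partial_uB(z,u)] .
\end{equation}
To see this, mollify at scale $\delta$ in $(t,x)$ and at scale $\delta^2$ in $v$. The commutator with $v\cdot\nabla_x$ is $O(\delta)$, and the other terms converge; compare \cite[Proposition 3.1]{HWZ26}.

\begin{lemma}\label{lem:kato}
Let $f,g\geq0$ be locally bounded distributional solutions of \eqref{eq:main} in an open set. Suppose that $\nabla_vf,\nabla_vf^m,\nabla_vg\in L^2_\loc$ and that $g$ is locally bounded away from zero. Then
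\[
Y(f-g)_+\leq\Delta_v(f^m-g^m)_+ .
\]
\end{lemma}

\begin{proof}
Apply \eqref{eq:chain} with $u=f-g$, $F=\nabla_v(f^m-g^m)$ and a convex $B_\delta(u)$ such that $B_\delta=0$ on $(-\infty,0]$, $B_\delta'=1$ on $[\delta,\infty)$ and $B_\delta''\leq2/\delta$. On $\{0<u<\delta\}$, both $f$ and $g$ lie locally in a compact subset of $(0,\infty)$. There
\[
F\cdot\nabla_vu=mf^{m-1}|\nabla_vu|^2+m(f^{m-1}-g^{m-1})\nabla_vg\cdot\nabla_vu\geq-C\delta^2|\nabla_vg|^2 .
\]
The last term in \eqref{eq:chain} is therefore at most $C\delta|\nabla_vg|^2$. Let $\delta\to0$.
\end{proof}

We shall often integrate over phase space. Suppose that $Yu+\pi\leq\Delta_vU$, where $\pi\geq0$ and $u\in C(\R_+;L^1_\loc)$. Suppose also that $0\leq u\leq h$ and $0\leq U\leq C(h+h^m)$ for some $h\in L^\infty(\R_+;L^1\cap L^\infty)$. Then
\begin{equation}\label{eq:int}
\int u(t_2)+\int_{t_1}^{t_2}\!\!\int\pi\leq\int u(t_1),\qquad t_1\leq t_2 .
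\end{equation}
Indeed, test with a cutoff at radius $\ell$. With $Z_\ell=\{\ell\leq|z|\leq2\ell\}$, the errors are bounded by the time integrals of $C\int_{Z_\ell}h$ and $C\ell^{-2}\int_{Z_\ell}h^m$. For $m=1-1/d$, H\"older's inequality bounds the latter by $C(\int_{Z_\ell}h)^m$. So the errors vanish as $\ell\to\infty$. If $d\geq2$, it is enough that the differential inequality hold for $z\neq0$, since a second cutoff at radius $1/\ell$ costs $O(\ell^{2-N})$.

\begin{proposition}\label{prop:sg}
There is a semigroup $(S_t)_{t\geq0}$ on $L^1_+(\R^N)$ such that $f(t)=S_tf_0$ has the following properties.
\begin{enumerate}
\item[(a)] $f\in C(\R_+;L^1)$, mass is conserved, and $\|(S_tf_0-S_tg_0)_+\|_1\leq\|(f_0-g_0)_+\|_1$.
\item[(b)] The functions $f(t,x+h+tk,v+k)$, for $h,k\in\R^d$, and $\Lambda f(\mu t,\mu\ell x,\ell v)$, for positive numbers with $\Lambda^{m-1}\ell^2=\mu$, are again solutions.
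\item[(c)] If $f_0$ is bounded, then $f$ solves \eqref{eq:main} in distributions, $\|f(t)\|_\infty$ is nonincreasing, and for $q>1$ and $t_1\leq t_2$,
\begin{equation}\label{eq:energy}
\int f(t_2)^q+\frac{4mq(q-1)}{(q+m-1)^2}\int_{t_1}^{t_2}\!\!\int\big|\nabla_vf^{\frac{q+m-1}2}\big|^2\leq\int f(t_1)^q .
\end{equation}
Moreover, $f$ is the decreasing limit, as $\eps\downarrow0$, of bounded distributional solutions $f_\eps\geq\eps$ with data $f_0+\eps$, which satisfy $f_\eps-\eps\in C(\R_+;L^1)$ and $\nabla_vf_\eps\in L^2$.
\end{enumerate}
\end{proposition}

The proof is in Appendix \ref{app:sg}. Solutions with $f_0\in L^1_+\cap L^\infty$ will be called \emph{bounded solutions}.

\subsection{Explicit solutions for $m=1-1/d$}

For a positive function $f$, put $P=(d-1)f^{-1/d}$. Then $\nabla_vf^m=-f\nabla_vP$, and \eqref{eq:main} becomes
\[
YP=\tfrac1dP\Delta_vP-|\nabla_vP|^2 .
\]
Since $v\cdot\nabla_xq_c=2c(c^2|x|^2-|v-cx|^2)$, this equation is solved by $P=c(\sigma e^{2ct}+q_c)$. Hence $W_c$ is a stationary solution for $z\neq0$, and
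\begin{equation}\label{eq:F}
F_{c,\sigma}(t,z):=\Big(\frac{d-1}{c(\sigma e^{2ct}+q_c(z))}\Big)^d,\qquad\sigma>0,
\end{equation}
is a smooth solution on the whole space.

\subsection{Explicit solutions for $m\geq1+1/d$}

Fix $\kappa>0$ and put $K=\frac{2m}{m-1}\kappa^{m-1}$. Consider
\begin{equation}\label{eq:ode}
\alpha'=2\beta,\qquad\beta'=\gamma,\qquad\gamma'=2KD^{-\lambda/2},\qquad D:=\alpha\gamma-\beta^2,
\end{equation}
with $\alpha(0),\gamma(0)>0$ and $\beta(0)=0$. Since $D'=\alpha\gamma'$, the solution is global. Define
\[
\Sigma=\begin{pmatrix}\alpha I_d&\beta I_d\\ \beta I_d&\gamma I_d\end{pmatrix},\qquad
E(t,z):=\kappa D^{-d/2}\big(1-\Sigma^{-1}z\cdot z\big)_+^{\frac1{m-1}} .
\]
The mass of $E$ is a fixed multiple of $\kappa$. Every bounded compactly supported datum lies below some $E(0)$.

\begin{lemma}\label{lem:ell}
We have $E(t)=S_tE(0)$ and
\begin{equation}\label{eq:D}
D(t)^{1+\lambda/2}\geq D(0)^{1+\lambda/2}+K\gamma(0)t^3 .
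\end{equation}
\begin{enumerate}
\item[(a)] Let $\lambda>1$ and $t\geq1$. Then $E\leq Ct^{-db}$, and on the support of $E$ we have $|v|\leq C$, $|x|\leq Ct$ and $|tv-x|\leq Ct^b$.
\item[(b)] Let $\lambda=1$ and $\tau=\log t\geq1$. Then $E\leq Ct^{-d}\tau^{-d/4}$, and on the support of $E$ we have $|x|\leq Ct\tau^{3/8}$ and $|tv-x|\leq Ct\tau^{-1/8}$. If $E$ has mass $M$, then $\|E(t)-\mathcal B(t)\|_1\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $\{E>0\}$ we have $\nabla_vE^m=-KD^{-\lambda/2}E\,(\Sigma^{-1}z)_v$. So \eqref{eq:main} is the continuity equation for the linear field $Qz=(v,KD^{-\lambda/2}(\Sigma^{-1}z)_v)$. It holds if $\Sigma'=Q\Sigma+\Sigma Q^T$, and this is \eqref{eq:ode}.

Let $f_\eps$ be the approximations of Proposition \ref{prop:sg}(c) for the datum $E(0)$. Lemma \ref{lem:kato} applies to $E$ and $f_\eps$ on $\{E>0\}$, and $(E-f_\eps)_+$ vanishes on the open set $\{E<\eps\}$. By \eqref{eq:int}, $E\leq f_\eps$. Hence $E(t)\leq S_tE(0)$, with equality because the masses agree.

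Put $\eta=\alpha-2t\beta+t^2\gamma$. On the support of $E$ we have $|x|^2\leq\alpha$, $|v|^2\leq\gamma$ and $|tv-x|^2\leq\eta$. Moreover,
\[
\eta'=t^2\gamma',\qquad(D^{1+\lambda/2})'=(\lambda+2)K\alpha,\qquad\gamma(0)t^2\leq\alpha-\alpha(0)\leq\gamma t^2 .
\]
This gives \eqref{eq:D}, and so $\gamma'\leq Ct^{-b\lambda}$. If $\lambda>1$, then $b\lambda>1$ and $3-b\lambda=2b$, and (a) follows.

Let $\lambda=1$. Then $t\gamma'\leq C$. Also $D^{3/2}\leq Ct^3\gamma$ for $t\geq1$, so $\gamma^{1/3}\gamma'\geq1/(Ct)$ and $\gamma\to\infty$. Thus $t\gamma'=o(\gamma)$. L'H\^opital's rule now gives, in turn,
\begin{gather*}
\beta\sim t\gamma,\qquad\alpha\sim t^2\gamma,\qquad D^{3/2}\sim Kt^3\gamma,\qquad t\gamma'\sim2K^{2/3}\gamma^{-1/3},\\
\gamma\sim\bar\gamma:=\big(\tfrac83K^{2/3}\log t\big)^{3/4},\qquad\eta\sim K^{2/3}t^2\gamma^{-1/3}.
\end{gather*}
These relations imply the bounds in (b). In the coordinates $(x,x-tv)$, the $2\times2$ matrix defining $E$ has diagonal entries $\alpha,\eta$ and determinant $t^2D\sim\alpha\eta$. Its off-diagonal entry is therefore $o(\sqrt{\alpha\eta})$. Consequently the $L^1$ distance from $E(t)$ to
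\[
\kappa\big(K^{1/3}t\bar\gamma^{1/3}\big)^{-d}\Big(1-\frac{|x|^2}{t^2\bar\gamma}-\frac{\bar\gamma^{1/3}|x-tv|^2}{K^{2/3}t^2}\Big)_+^d
\]
tends to zero. Since $K=2(d+1)\kappa^{1/d}$, this function is $\mathcal B(t)$.
\end{proof}

\section{Local equilibrium at the lower critical exponent}\label{sec:le}

In this section and the next, $d\geq2$ and $m=1-1/d$. By \eqref{eq:energy} with $q=m+1$, a bounded solution $g$ satisfies $\nabla_vg^m\in L^2$, and hence $\nabla_vg\in L^2$. We use the two symmetries
\[
\cD_\rho g(t,z):=e^{N\rho}g(t,e^\rho z),\qquad\cT_\mu g(t,x,v):=\mu^{-d}g(\mu t,\mu x,v).
\]
The first preserves mass and the second multiplies it by $\mu^{-N}$. Note that
\[
\cD_\rho W_c=W_c,\qquad\cT_\mu W_c=W_{\mu c}.
\]
By Lemma \ref{lem:kato} and \eqref{eq:int}, a bounded solution that lies below $W_c$ at some time stays below it.

\subsection{Entropies adapted to the stationary solutions}

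The quantity $\partial_c(cq_c)=2c^2|x|^2+|v-2cx|^2$ lies between $q_c/2$ and $4q_c$. Therefore
\begin{equation}\label{eq:order}
\tfrac d2W_c\leq-c\,\partial_cW_c\leq4d\,W_c .
\end{equation}
Set $W_\infty=0$. For $z\neq0$ and $u\geq0$, there is a unique $\sfc(z,u)\in(0,\infty]$ with $W_{\sfc(z,u)}(z)=u$.

Given $c_1\in(0,\infty]$, let
\[
\psi(c)=e^{-c}\quad\text{if }c_1=\infty,\qquad\psi(c)=e^{-1/(c_1-c)}\1_{\{c<c_1\}}\quad\text{if }c_1<\infty,
\]
and put $\Psi(z,u)=\psi(\sfc(z,u))$. As $u\downarrow0$, the derivatives of $\sfc$ grow at most like powers of $\sfc$, locally uniformly in $z\neq0$. So $\Psi$ is smooth on $\{z\neq0,\,u\geq0\}$ and flat at $u=0$. Define the dissipation
\[
\cQ_{c_1}[g](\Omega):=\int_\Omega|z|^{2-N}\big|\nabla_v[\Psi(z,g)]\big|^2\dif z\dif t .
\]
It is unchanged if $g$ is replaced by $\cD_\rho g$ and $\Omega$ is dilated by $e^{-\rho}$ in $z$.

\begin{lemma}\label{lem:diss}
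For every bounded solution $g$ and every $t_0\geq0$,
\[
\cQ_{c_1}[g]\big((t_0,\infty)\times\R^N\big)\leq C(d,c_1)\int(g(t_0)-W_{c_1})_+ .
\]
\end{lemma}

\begin{proof}
Define
\begin{gather*}
B(z,u)=\int_0^\infty|\psi'(c)|(u-W_c)_+\dif c,\qquad\tilde B(z,u)=\int_0^\infty|\psi'(c)|(u^m-W_c^m)_+\dif c,\\
Z(z,u)=\int_{\sfc(z,u)}^\infty|\psi'(c)|\nabla_vW_c^m\dif c .
\end{gather*}
Then $\partial_uB=\Psi$, $0\leq B\leq(u-W_{c_1})_+$ and $0\leq\tilde B\leq u^m$. Below, all functions are evaluated at $(z,g)$ and at $c=\sfc(z,g)$. Since $v\cdot\nabla_xW_c=\Delta_vW_c^m$,
\[
\nabla_v[\tilde B]=\Psi\nabla_vg^m-Z,\qquad\Div_v[Z]=-v\cdot\nabla_xB+\nabla_v[\Psi]\cdot\nabla_vW_c^m .
\]
On $\{g>0\}$ we have $\nabla_vg^m-\nabla_vW_c^m=\partial_cW_c^m\,\nabla_v[\sfc]$. Thus \eqref{eq:chain} gives, for $z\neq0$,
\[
Y[B]+\pi=\Delta_v[\tilde B],\qquad\pi=|\psi'(c)|\,|\partial_cW_c^m|\,\big|\nabla_v[\sfc]\big|^2\1_{\{g>0\}} .
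\]
By \eqref{eq:order} and the bound $cq_c\leq3(c+c^3)|z|^2$,
\[
|\partial_cW_c^m|\geq C^{-1}c^{-1}(c+c^3)^{1-d}|z|^{2-N}\geq C^{-1}|\psi'(c)|\,|z|^{2-N}.
\]
Hence $\pi\geq C^{-1}|z|^{2-N}|\nabla_v[\Psi]|^2$, and \eqref{eq:int} concludes the proof.
\end{proof}

\subsection{Compactness and rigidity}

We use two results on linear kinetic equations.
\begin{itemize}
\item If $u$ has compact support, $u,\nabla_vu\in L^2$ and $Yu\in L^2_{t,x}H^{-1}_v$, then $u\in H^{1/3}(\R^{1+N})$. Its norm is bounded in terms of these norms and the support \cite[Theorem 1.3]{Bo02}.
\item Let $u\geq0$ be a weak subsolution of $Yu=\Div_v(a\nabla_vu)$, where $a$ is measurable and lies between two positive constants. For compact sets $K\subset\operatorname{int}K'$ in the domain, $\|u\|_{L^\infty(K)}\leq C\|u\|_{L^2(K')}$. The constant depends only on $K$, $K'$ and the bounds on $a$. See \cite[Proposition 12]{GM22}, and originally \cite{PP04,GIMV19}.
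\end{itemize}

\begin{lemma}\label{lem:comp}
Let $g_n$ be time translates of bounded solutions. Suppose that they are defined on an open set $\Omega\subset\R^{1+N}$ and uniformly bounded on its compact subsets. Then a subsequence converges in $L^1_\loc(\Omega)$ to a distributional solution $g$ with $\nabla_vg,\nabla_vg^m\in L^2_\loc$. Along this subsequence the following hold.
\begin{enumerate}
\item[(a)] If $g\leq k$ on an open set $\Omega'\subset\Omega$, for a constant $k\geq0$, then $\limsup_n\|g_n(t)\|_{L^\infty(K)}\leq k$ whenever $K$ is compact and $\{t\}\times K\subset\Omega'$.
\item[(b)] If $\Omega'\subset\Omega\setminus\{z=0\}$ is open and connected and $\cQ_{c_1}[g_n](\Omega')\to0$, then on $\Omega'$ either $g=W_c$ for a constant $c<c_1$, or $g\leq W_{c_1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply \eqref{eq:chain} with $B=(u+\delta)^{m+1}$, test with the square of a cutoff, and let $\delta\to0$. This bounds $\nabla_vg_n^m$, and hence $\nabla_vg_n$, in $L^2_\loc$. The first result quoted above gives compactness.

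(a) Fix $\delta>0$. By \eqref{eq:chain}, $(g_n-k-\delta)_+$ is a weak subsolution for the coefficient $a=m\max\{g_n,k+\delta\}^{m-1}$, which is locally elliptic uniformly in $n$. This subsolution tends to zero in $L^2_\loc(\Omega')$, hence in $L^\infty_\loc(\Omega')$. The bound holds at each fixed time because $g_n$ is continuous in time with values in $L^1$.

(b) We have $\nabla_v[\Psi(z,g)]=0$. On a product $O\times O'\subset\Omega'$ of balls in $(t,x)$ and in $v$, it follows that $\Psi(z,g)=h(t,x)$. By \eqref{eq:chain},
\begin{equation}\label{eq:Yh}
Yh=v\cdot\nabla_x\Psi+\Div_v[\partial_u\Psi\,\nabla_vg^m]-\nabla_vg^m\cdot\nabla_v[\partial_u\Psi].
\end{equation}
The right-hand side can be computed on each slice $\{(t,x)\}\times O'$. If $h(t,x)=0$, the first derivatives of $\Psi$ vanish at $(z,g)$ along the slice, and the right-hand side is zero. If $h(t,x)>0$, then $g=W_c$ on the slice for a single value of $c$. With $c$ held fixed, the right-hand side equals
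\[
v\cdot\nabla_x\Psi+\partial_u\Psi\,\Delta_vW_c^m=v\cdot\nabla_x[\Psi(z,W_c)]=0,
\]
because $\Psi(z,W_c(z))=\psi(c)$. Thus $\partial_th+v\cdot\nabla_xh=0$ for all $v\in O'$, and $h$ is constant. Hence $\Psi(z,g)$ is constant on $\Omega'$. The two alternatives correspond to a positive and to a zero constant.
\end{proof}

\subsection{Shell masses and fluxes}

Fix $0\leq\chi\in C_c^\infty(-1,1)$ with $\int\chi=1$, and let $\phi_\rho(z)=\int_{-\infty}^{\log|z|-\rho}\chi$. For functions $u,U$ on $\R^N\setminus\{0\}$, set
\[
\fm[u](\rho):=\int u\,\chi(\log|z|-\rho)\dif z,\qquad
\fj[u,U](\rho):=\int\big(u\,v\cdot\nabla_x\phi_\rho+U\Delta_v\phi_\rho\big)\dif z .
\]
We abbreviate $\fj[g]=\fj[g,g^m]$. Since $\partial_\rho\phi_\rho=-\chi(\log|z|-\rho)$,
\begin{equation}\label{eq:balance}
Yu\leq\Delta_vU\ \text{ for }z\neq0\quad\Longrightarrow\quad\partial_t\fm[u]+\partial_\rho\fj[u,U]\leq0,
\end{equation}
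and the same holds with equalities. The values $\fm[g](\rho)$ and $\fj[g](\rho)$ equal $\fm[\cD_\rho g](0)$ and $\fj[\cD_\rho g](0)$. They depend only on the restriction of $\cD_\rho g$ to the shell $\Gamma=\{e^{-1}<|z|<e\}$.

We claim that, with $A$ as in \eqref{eq:cl},
\begin{equation}\label{eq:state}
\fm[W_c]=\int_{\mathbb S^{N-1}}W_c=\theta_c:=\Theta c^{-N},\qquad\fj[W_c]=c\,\theta_c=A(\theta_c).
\end{equation}
The map $z\mapsto(y,w)=(cx,v-cx)$ has determinant $c^d$, so $\int_{\mathbb S^{N-1}}q_c^{-d}=c^{-d}|\mathbb S^{N-1}|$. This gives the first identity. For the second, an integration by parts yields
\[
\fj[W_c]=\int W_c\,\big(v,2c(v-cx)\big)\cdot\nabla\phi_\rho .
\]
In the coordinates $(y,w)$ the vector field is $c(y,w)+c(w,-y)$. The second summand generates rotations that preserve $W_c$, so it contributes nothing. The first contributes $c\int W_c\,z\cdot\nabla\phi_\rho=c\,\fm[W_c]$.

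\begin{lemma}\label{lem:flux}
Let $f_0\in C_c^\infty$. There are constants $C_0,C_1$ depending on $f_0$ such that, for all $\mu>0$, the solution $g=\cT_\mu f$ satisfies, with $L=\mu^{-N}$,
\begin{equation}\label{eq:BC}
\|\cT_\nu g(t)-g(t)\|_1\leq C_0L|\nu-1|,\qquad|\fj[g(t)](\rho)|\leq C_1L/t
\end{equation}
for all $t>0$, $\rho\in\R$ and $\nu\in[\frac12,2]$.
\end{lemma}

\begin{proof}
For $t=0$ and $\mu=1$ the first bound is clear. It extends to all $t$ by $L^1$ contraction, and to all $\mu$ because $\cT_\mu$ commutes with $\cT_\nu$. Next,
\[
\int\cT_\nu g(t)(1-\phi_\rho)=\nu^{-N}\int g(\nu t,x,v)\,(1-\phi_\rho)(x/\nu,v)\dif z .
\]
The derivative of this expression at $\nu=1$ is
\[
-t\,\fj[g(t)](\rho)-N\int g(t)(1-\phi_\rho)+\int g(t)\,x\cdot\nabla_x\phi_\rho .
\]
By the first bound, its absolute value is at most $C_0L$. The last two terms are $O(LM)$ uniformly in $\rho$, which gives the second bound.
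\end{proof}

\subsection{Pointwise decay}

\begin{proposition}\label{prop:decay}
If $f_0$ is bounded and compactly supported, there is $\kappa>0$ such that
\[
f(t)\leq W_{\kappa t^{1/(N-1)}},\qquad t>0 .
\]
\end{proposition}

\begin{proof}
By comparison we may assume that $f_0\in C_c^\infty$. Choose $c_0$ with $f_0\leq W_{c_0}$. We claim that there is $K$ such that
\begin{equation}\label{eq:double}
c\geq c_0,\quad f(t_0)\leq W_c\quad\Longrightarrow\quad f(t_0+Kc^{N-1})\leq W_{2c} .
\end{equation}
Iterating \eqref{eq:double} gives $f(t)\leq W_{2^jc_0}$ for $t\geq K(2^jc_0)^{N-1}$, which implies the proposition.

Suppose that \eqref{eq:double} fails for $K_n\to\infty$, with $c=c_n$ and $t_0=t_n$. Let $h_n=\cT_{1/c_n}f$ and $L_n=c_n^N\geq c_0^N$. The mass of $h_n$ is $L_nM$. On the time interval
\[
I_n=\big[c_nt_n+\tfrac12K_nL_n,\ c_nt_n+K_nL_n\big]
\]
we have $h_n\leq W_1$. By Lemma \ref{lem:flux}, we also have $|\fj[h_n]|\leq2C_1/K_n$ there. The inequality $h_n\leq W_2$ fails at the end of $I_n$, and hence at every time in $I_n$.

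For large $n$, $I_n$ contains at least $K_nL_n/4$ disjoint unit intervals. By Lemma \ref{lem:diss}, one of them, say $(s_n,s_n+1)$, satisfies
\[
\cQ_\infty[h_n]\big((s_n,s_n+1)\times\R^N\big)\leq C/K_n .
\]
Choose $\rho_n$ so that $g_n(t):=\cD_{\rho_n}h_n(s_n+t)$ exceeds $W_2$, at time $t=1/2$, on a subset of $\Gamma$ of positive measure.

Apply Lemma \ref{lem:comp}(b) on $(0,1)\times(\R^N\setminus\{0\})$ with $c_1=\infty$. A subsequence of $g_n$ converges to $W_c$ for some $c\in[1,\infty]$. The fluxes of $g_n$ tend to zero, so $A(\theta_c)=0$ by \eqref{eq:state}. Thus the limit is zero. Lemma \ref{lem:comp}(a) now gives $\|g_n(1/2)\|_{L^\infty(\Gamma)}\to0$, which contradicts the choice of $\rho_n$.
\end{proof}

The next lemma will give the sharp constant in \eqref{eq:low2}.

\begin{lemma}\label{lem:front}
Let $0<c_2<c_1<\infty$. There is $C_2=C_2(d,c_1,c_2)$ with the following property. For all $c_0>0$ and $H\geq2$ there is $\delta>0$ such that every bounded solution with
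\[
g(t_0)\leq W_{c_0},\qquad\cQ_{c_1}[g]\big((t_0,t_0+H)\times\R^N\big)\leq\delta
\]
satisfies $\|g(t_0+H)\|_\infty\leq C_2e^{-Nc_2H}\|g(t_0)\|_\infty$.
\end{lemma}

\begin{proof}
By \eqref{eq:order}, $c_2q_{c_2}\leq(1-\delta_1)c_1q_{c_1}$ for some $\delta_1\in(0,1)$. Define $\sigma$ by $c_2\sigma e^{2c_2}=\delta_1(d-1)$, and let $F=F_{c_2,\sigma}$ be as in \eqref{eq:F}. For $t\leq1$,
\[
c_2(\sigma e^{2c_2t}+q_{c_2})\leq\max\{d-1,\,c_1q_{c_1}\},\qquad\text{that is,}\qquad F(t)\geq\min\{1,W_{c_1}\}.
\]
Put $k=\|F(H-1)\|_\infty$. Then $2k=C_2e^{-Nc_2H}$, with $C_2$ independent of $H$ and $c_0$.

Suppose that no $\delta$ works. After time shifts and dilations, we get solutions $g_n$ with $\|g_n(0)\|_\infty=1$, $g_n\leq W_{c_0}$ and $\|g_n(H)\|_\infty>2k$, whose dissipation on $(0,H)$ tends to zero. Let $g\leq1$ be a limit given by Lemma \ref{lem:comp} on $(0,H)\times\R^N$. Each $W_c$ with $c<\infty$ is unbounded, so part (b) of that lemma gives $g\leq W_{c_1}$.

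Consequently $(g-F)_+$ vanishes for $t<1$. It also vanishes for large $|z|$, uniformly in $t<H$, because $W_{c_1}<F$ there. Lemma \ref{lem:kato} gives $g\leq F$, so $g\leq k$ for $t>H-1$. Part (a) of Lemma \ref{lem:comp} bounds $g_n(H-1/2)$ by $2k$ on any fixed ball, for large $n$. Outside a sufficiently large ball, $g_n\leq W_{c_0}\leq k$. Hence $\|g_n(H)\|_\infty\leq\|g_n(H-1/2)\|_\infty\leq2k$, a contradiction.
\end{proof}

\section{The hydrodynamic limit: Proof of Theorem \ref{thm:low}}\label{sec:low}

For $L\geq2$, set
\[
\mu=L^{-1/N},\qquad T=\mu L,\qquad g_L=\cT_\mu f .
\]
Then $g_L$ has mass $LM$, time $Ls$ for $g_L$ corresponds to time $Ts$ for $f$, and $R(Ts)=LR(s)$. If $f_0$ is bounded and compactly supported, Proposition \ref{prop:decay} becomes
\begin{equation}\label{eq:unif}
g_L(Ls)\leq W_{\kappa s^{1/(N-1)}},\qquad s>0 .
\end{equation}
We use the rescaled polar coordinates
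\[
\Pi_Lh(r,\omega):=e^{NLr}h(e^{Lr}\omega),\qquad\|\Pi_Lh\|_{L^1(\R\times\mathbb S^{N-1})}=L^{-1}\|h\|_1 .
\]
Define
\[
\bar c(s,r)=\frac{Nr}{(N-1)s},\qquad\theta_*(s,r)=\theta_{\bar c(s,r)}\1_{\{r>R(s)\}},\qquad\cG(s,r,\omega)=W_{\bar c(s,r)}(\omega)\1_{\{r>R(s)\}} .
\]
By \eqref{eq:state} and \eqref{eq:R}, both $\theta_*(s)$ and $\cG(s)$ have mass $M$. More precisely,
\begin{equation}\label{eq:tail}
\int_{yR(s)}^\infty\theta_*(s,r)\dif r=My^{1-N},\qquad y\geq1 .
\end{equation}

We first record how $\cW$ looks in these coordinates. With $z'=(\nu\mu x,v)$, we have
\[
\cT_{\nu\mu}\cW(Ls,z)=W_{c'}(z)\1_{\{\log|z'|>LR(\nu s)\}},\qquad c'=\bar c\big(s,L^{-1}\log|z'|\big).
\]
Here $\log|z'|=\log|z|+O(\log L)$. Also $W_c(\omega)\leq Cc^{-d}$ when $c$ is bounded away from zero, and $d\geq2$. So dominated convergence gives
\begin{equation}\label{eq:prof}
\Pi_L\big(\cT_{\nu\mu}\cW(Ls)\big)\longrightarrow W_{\bar c(s,r)}(\omega)\1_{\{r>R(\nu s)\}}\quad\text{in }L^1,
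\end{equation}
uniformly for $s,\nu$ in compact subsets of $(0,\infty)$.

\begin{proof}[Proof of \eqref{eq:low1}]
The profile $\cW$ depends only on $M$. By $L^1$ contraction, we may therefore assume that $f_0\in C_c^\infty$. For $c\in(0,\infty)$, consider the following functions of $(s,r)$, where each right-hand side is evaluated at $(t,\rho)=(Ls,Lr)$:
\[
\theta_L=\fm[g_L],\quad j_L=\fj[g_L],\quad\eta_L^c=\fm[(g_L-W_c)_+],\quad\zeta_L^c=\fj\big[(g_L-W_c)_+,(g_L^m-W_c^m)_+\big].
\]
By \eqref{eq:unif}, they are bounded on $\{s\geq s_0\}$, uniformly in $L$, for each $s_0>0$. Lemma \ref{lem:kato} and \eqref{eq:balance} give
\begin{equation}\label{eq:macro}
\partial_s\theta_L+\partial_rj_L=0,\qquad\partial_s\eta_L^c+\partial_r\zeta_L^c\leq0,\qquad\int\theta_L(s,r)\dif r=M .
\end{equation}

\step{Step 1. Local equilibrium.}
Put
\[
e_L(s,r)=\min_{c'\in(0,\infty]}\int_\Gamma|\cD_{Lr}g_L(Ls)-W_{c'}|\dif z .
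\]
We show that $e_L\to0$ in $L^1_\loc((0,\infty)\times\R)$. Let
\[
\eps_L(s,r)=\cQ_\infty[g_L]\big(\{|t-Ls|<1,\ |\log|z|-Lr|<2\}\big),\qquad s>1/L .
\]
By Fubini's theorem and Lemma \ref{lem:diss}, $\iint\eps_L\dif s\dif r\leq8L^{-2}\cdot CLM\to0$. Fix $s_0>0$. Arguing by contradiction with Lemma \ref{lem:comp}(b) and \eqref{eq:unif}, we find a bounded function $\varpi$, with $\varpi(\eps)\to0$ as $\eps\to0$, such that
\[
L\int_{|s'-s|<1/(2L)}e_L(s',r)\dif s'\leq\varpi(\eps_L(s,r)),\qquad s\geq s_0,\quad L\geq2/s_0 .
\]
Integration over bounded sets proves the claim.

Let $c'$ realize the minimum in $e_L(s,r)$. We use \eqref{eq:state}, the ordering of the $W_c$, and the inequality $|a^m-a'^m|\leq|a-a'|^m$. They show that $\theta_L$, $j_L$, $\eta_L^c$ and $\zeta_L^c$ differ by $O(e_L+e_L^m)$ from
\[
\theta_{c'},\qquad A(\theta_{c'}),\qquad(\theta_{c'}-\theta_c)_+,\qquad(A(\theta_{c'})-A(\theta_c))_+,
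\]
respectively. Since $A$ is uniformly continuous, we obtain, with $k=\theta_c$,
\begin{equation}\label{eq:closure}
j_L-A(\theta_L)\to0,\qquad\eta_L^c-(\theta_L-k)_+\to0,\qquad\zeta_L^c-(A(\theta_L)-A(k))_+\to0\quad\text{in }L^1_\loc .
\end{equation}

\step{Step 2. Strong convergence.}
We follow Tartar's argument \cite{T79}. Along a subsequence, $\theta_L$ generates a Young measure, whose averages we denote by $\langle\cdot\rangle$. The distributions $\partial_s\eta_L^c+\partial_r\zeta_L^c$ are nonpositive and bounded in $W^{-1,\infty}_\loc$. By Murat's lemma they are precompact in $H^{-1}_\loc$. The expression
\[
(\theta-k)(A(\theta)-A(k))_+-(A(\theta)-A(k))(\theta-k)_+
\]
vanishes identically. Hence the div--curl lemma and \eqref{eq:closure} give, almost everywhere,
\[
\big(\langle\theta\rangle-k\big)\big\langle(A(\theta)-A(k))_+\big\rangle=\big(\langle A(\theta)\rangle-A(k)\big)\big\langle(\theta-k)_+\big\rangle .
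\]
This holds for all rational $k>0$, and by continuity for all $k\geq0$. Take $k=\langle\theta\rangle$. Since $A$ is strictly concave, the Young measure is a Dirac mass. Thus $\theta_L\to\theta$ in $L^1_\loc$. By \eqref{eq:macro} and \eqref{eq:closure}, $\theta$ is an entropy solution of \eqref{eq:cl}.

\step{Step 3. The initial datum.}
Let $n_L(s,r)=\int_\Gamma\cD_{Lr}g_L(Ls)\dif z$. Then $\int n_L\dif r=2M$ and $|j_L|\leq C(n_L+n_L^m)$. By H\"older's inequality, for $\varphi\in C_c^\infty(\R)$,
\begin{equation}\label{eq:equi}
\Big|\int\big(\theta_L(s)-\theta_L(0)\big)\varphi\dif r\Big|\leq Cs\big(\|\varphi'\|_\infty+\|\varphi'\|_{L^d}\big).
\end{equation}
Moreover $\theta_L(0)\to M\delta_0$ narrowly, because $L^{-1}\log|(x/\mu,v)|\to0$ for every $z\neq0$. Now take for $\varphi$ a cutoff at scale $\ell$. Since $d\geq2$, the right-hand side of \eqref{eq:equi} tends to zero as $\ell\to\infty$. So $\theta(s)$ has mass $M$ for almost every $s$, and it tends narrowly to $M\delta_0$ as $s\to0$. By Lemma \ref{lem:source} in Appendix \ref{app:source}, $\theta=\theta_*$. In particular the whole family converges.

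\step{Step 4. Convergence in phase space.}
We have $\|W_c-W_{c'}\|_{L^1(\Gamma)}=2|\theta_c-\theta_{c'}|$. Steps 1--3 therefore show that
\[
\int_{-1}^1\int_{\mathbb S^{N-1}}\big|\Pi_Lg_L(Ls)(r+\rho/L,\omega)-\cG(s,r,\omega)\big|\dif\omega\dif\rho\longrightarrow0\quad\text{in }L^1_\loc(\mathrm ds\dif r).
\]
By continuity of translations, $\Pi_Lg_L(Ls)\to\cG$ in $L^1_\loc$ with respect to $(s,r,\omega)$. Both functions have mass $M$ at each time, so the convergence holds in $L^1((1,2)\times\R\times\mathbb S^{N-1})$. Put $\mathcal E(t)=\|f(t)-\cW(t)\|_1$. Then \eqref{eq:prof} with $\nu=1$ gives
\begin{equation}\label{eq:avg}
\int_1^2\mathcal E(sT)\dif s\longrightarrow0\qquad(T\to\infty).
\end{equation}
To remove the time average, let $\nu\in[1,2]$. By \eqref{eq:BC}, \eqref{eq:prof} and \eqref{eq:tail},
\begin{align*}
\mathcal E(T)&\leq\|f(T)-\cT_\nu f(T)\|_1+\nu^{-N}\mathcal E(\nu T)+\|\cT_\nu\cW(T)-\cW(T)\|_1\\
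&\leq C_0(\nu-1)+\mathcal E(\nu T)+M(1-\nu^{-N})+o(1),
\end{align*}
uniformly in $\nu$. Average over $\nu\in[1,1+\delta]$, use \eqref{eq:avg}, and let $\delta\to0$.
\end{proof}

By \eqref{eq:low1} and \eqref{eq:prof}, for every $f_0\in L^1_+$ and every $s>0$,
\begin{equation}\label{eq:polar}
\Pi_Lg_L(Ls)\longrightarrow\cG(s)\quad\text{in }L^1(\R\times\mathbb S^{N-1}).
\end{equation}

\begin{proof}[Proof of \eqref{eq:low2}]
Put $\Lambda_L(s)=L^{-1}\log\|g_L(Ls)\|_\infty$. Since $\|g_L(L)\|_\infty=L^{1/2}\|f(T)\|_\infty$ and $R(T)=LR(1)$, we must show that $\Lambda_L(1)\to-NR(1)$.

Let $y>1$. By \eqref{eq:polar} and \eqref{eq:tail}, a fixed positive fraction of the mass of $g_L(L)$ lies in the ball of radius $e^{yLR(1)}$. Hence $\liminf\Lambda_L(1)\geq-yNR(1)$, and we let $y\downarrow1$.

For the upper bound, fix $0<s_1<s_2$ and $0<c_2<c_1<R'(s_1)$. Since $\bar c(s_1,R(s_1))=R'(s_1)$, we have $\cG(s_1)\leq W_{c_1}$. By \eqref{eq:polar} and Lemma \ref{lem:diss},
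\[
\cQ_{c_1}[g_L]\big((Ls_1,\infty)\times\R^N\big)\leq C\int(g_L(Ls_1)-W_{c_1})_+=o(L).
\]
Fix a large $H$ and divide $[Ls_1,Ls_2]$ into intervals of length $H$ and a remainder. In view of \eqref{eq:unif}, Lemma \ref{lem:front} applies on all but $o(L)$ of these intervals. On the others the supremum does not increase. Therefore
\[
\limsup_{L\to\infty}\big(\Lambda_L(s_2)-\Lambda_L(s_1)\big)\leq-\Big(Nc_2-\frac{\log C_2}H\Big)(s_2-s_1).
\]
Let $H\to\infty$ and then $c_2\uparrow R'(s_1)$. The bound becomes $-NR'(s_1)(s_2-s_1)$. Sum it over a partition of $[s_0,1]$, and note that $\limsup\Lambda_L(s_0)\leq0$ because $g_L\leq L^{1/2}\|f_0\|_\infty$. Refining the partition and letting $s_0\to0$ gives $\limsup\Lambda_L(1)\leq-NR(1)$.
\end{proof}

\section{Porous-medium exponents: Proofs of Theorems \ref{thm:crit} and \ref{thm:super}}\label{sec:pme}

Let $m\geq1+1/d$. For $t\geq1$, write
\[
f(t,x,v)=t^{-db}g(\tau,\xi,w),\qquad\tau=\log t,\qquad\xi=\frac xt,\qquad w=\frac{tv-x}{t^b} .
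\]
This change of variables preserves $L^1$ norms. Since $b(\lambda+2)=3$, it transforms \eqref{eq:main} into
\begin{equation}\label{eq:g}
\partial_\tau g+e^{-(1-b)\tau}\,w\cdot\nabla_\xi g=\Delta_wg^m+b\Div_w(wg).
\end{equation}
Put $n(\tau,\xi)=\int g\dif w$. The profiles $G_n$ in \eqref{eq:G} increase with $n$, so
\begin{equation}\label{eq:iso}
\|G_n-G_{n'}\|_{L^1(\R^d)}=|n-n'| .
\end{equation}

\subsection{Free energy}

For a function $u\geq0$ on $\R^d$, let
\[
H[u]=\int\Big(\frac{u^m}{m-1}+\frac b2|w|^2u\Big)\dif w,\qquad I[u]=\int u\Big|\frac m{m-1}\nabla u^{m-1}+bw\Big|^2\dif w .
\]
We use the entropy--entropy production inequality \cite{CT00,O01,DD02}. It states that if $u$ has mass $n$, $H[u]<\infty$ and $\nabla u^{m-1/2}\in L^2$, then $H[u]-H[G_n]\leq I[u]/(2b)$. By scaling, $H[G_n]$ is a constant multiple of $n^k$, where $k=1+2(m-1)/(\lambda+2)$. Set
\[
\cF=\int H[g]\dif\xi,\qquad\cI=\int I[g]\dif\xi,\qquad\cH=\int\big(H[g]-H[G_n]\big)\dif\xi .
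\]

\begin{lemma}\label{lem:free}
Let $f_0$ be bounded and compactly supported. For $0\leq\tau_1\leq\tau_2$,
\begin{equation}\label{eq:free}
\cF(\tau_2)+\int_{\tau_1}^{\tau_2}\cI\dif\tau\leq\cF(\tau_1),\qquad2b\,\cH\leq\cI .
\end{equation}
Moreover, any function $g(\xi,w)$ with $0\leq g\leq\Lambda$ and support in $\{|\xi|,|w|\leq\Lambda\}$ satisfies
\begin{equation}\label{eq:CK}
\|g-G_n\|_1\leq C(\Lambda)\,\cH^{1/\max\{m,2\}} .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:ell}, $g$ has compact support at each time. Put $p=\frac m{m-1}g^{m-1}$. Inequality \eqref{eq:energy} with $q=m$, the identity $\iint g^m=t^{b\lambda}\int f^m$, and equation \eqref{eq:g} give
\begin{align*}
\frac{\mathrm d}{\mathrm d\tau}\iint\frac{g^m}{m-1}&\leq bd\iint g^m-\iint g|\nabla_wp|^2,\\
\frac{\mathrm d}{\mathrm d\tau}\iint\frac b2|w|^2g&=bd\iint g^m-b^2\iint|w|^2g .
\end{align*}
Since $\iint g\nabla_wp\cdot w=-d\iint g^m$, the right-hand sides add up to $-\cI$. This proves the first inequality in \eqref{eq:free}. The second is the entropy--entropy production inequality at each $\xi$.

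The function $\frac m{m-1}G_n^{m-1}+\frac b2|w|^2$ attains its minimum at every point of the support of $G_n$. Hence
\[
(m-1)\cH\geq\iint\big(g^m-G_n^m-mG_n^{m-1}(g-G_n)\big)\geq C(\Lambda)^{-1}\iint|g-G_n|^{\max\{m,2\}} .
\]
Both $g$ and $G_n$ are supported in a set determined by $\Lambda$, so \eqref{eq:CK} follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:super}}

Here $b<1$.

\step{Step 1. Smooth data.}
Let $f_0\in C_c^\infty$. By Lemma \ref{lem:ell}(a), $g$ is bounded and supported in a fixed compact set for all $\tau\geq0$. The shift $\xi\mapsto\xi+h$ corresponds to the Galilean transformation $f(t,x+th,v+h)$. Proposition \ref{prop:sg}(a),(b) therefore bound the total variation of $g$ in $\xi$:
\begin{equation}\label{eq:BV}
\|g(\tau,\cdot+h,\cdot)-g(\tau)\|_1\leq|h|\,\|\nabla_vf_0\|_1 .
\end{equation}
Integrating \eqref{eq:g} in $w$ gives $\partial_\tau n=-e^{-(1-b)\tau}\Div_\xi\int wg\dif w$. By \eqref{eq:BV}, there is $n_\infty$ such that
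\begin{equation}\label{eq:nconv}
\|n(\tau)-n_\infty\|_1\leq Ce^{-(1-b)\tau}.
\end{equation}
Let $y=\cF-\int H[G_{n_\infty}]\dif\xi$. The map $n\mapsto H[G_n]$ is locally Lipschitz, so $|y-\cH|\leq Ce^{-(1-b)\tau}$. By \eqref{eq:free},
\[
y'\leq-2by+Ce^{-(1-b)\tau}.
\]
Hence $\cH\leq C_{\sigma'}e^{-\sigma'\tau}$ for every $\sigma'<\min\{2b,1-b\}$. Together with \eqref{eq:CK}, \eqref{eq:iso} and \eqref{eq:nconv}, this proves \eqref{eq:super} with the stated rate.

\step{Step 2. General data.}
For each $\tau$, the map $f_0\mapsto n(\tau)$ preserves mass and order and is an $L^1$ contraction. By density, $n(\tau)$ converges in $L^1$ for every $f_0\in L^1_+$, and the limit map has the same three properties. By \eqref{eq:iso}, \eqref{eq:super} extends to all $f_0\in L^1_+$.

Since $v=\xi+t^{b-1}w$, the velocity marginal of $f(t)$ differs by $o(1)$ in $L^1$ from
\[
\int G_{n_\infty(v-t^{b-1}w)}(w)\dif w .
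\]
By continuity of translations, this function tends to $n_\infty$ in $L^1$.

\step{Step 3. Density of the range.}
Let $0\leq\bar n\in C_c^\infty(\R^d)$, and let $\varphi\in C_c^\infty(\R^d)$ be a probability density. Take $f_0^\delta=\delta^d\varphi(\delta x)\bar n(v)$. Then $f_0^\delta\leq E(0)$ for $\alpha(0)=C\delta^{-2}$ and $\gamma(0)=C$, with $C$ and $\kappa$ independent of $\delta$. By \eqref{eq:D}, and because $3\lambda>\lambda+2$,
\[
\int_0^\infty\|f^\delta(t)\|_\infty^{m-1}\dif t\leq C\int_0^\infty(\delta^{-\lambda-2}+t^3)^{-\frac\lambda{\lambda+2}}\dif t\longrightarrow0\qquad(\delta\to0).
\]
Testing \eqref{eq:main} with functions of $v$ shows that $n_\infty^\delta\to\bar n$ in distributions. By \eqref{eq:BV}, the total variation of $n_\infty^\delta$ is at most $\|\nabla\bar n\|_1$, so the convergence holds in $L^1_\loc$. The masses agree, so it holds in $L^1$. \qed

\subsection{Proof of Theorem \ref{thm:crit}}

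Here $b=1$ and $k=1+\frac2{3d}$. By $L^1$ contraction, we may assume that $f_0$ is bounded and compactly supported.

\step{Step 1. Rescaling.}
For large $T$, set $\eps=T^{-1/2}$ and
\[
g_T(s,\xi,w)=T^{d/4}g(Ts,T^{3/8}\xi,T^{-1/8}w).
\]
This function has mass $M$ and solves
\[
\eps^2\partial_sg_T+\eps\,w\cdot\nabla_\xi g_T=\Delta_wg_T^m+\Div_w(wg_T).
\]
By Lemma \ref{lem:ell}(b), for $s\geq1/T$,
\begin{equation}\label{eq:supp}
g_T(s)\leq Cs^{-d/4},\qquad\operatorname{supp}g_T(s)\subset\{|\xi|\leq Cs^{3/8},\ |w|\leq Cs^{-1/8}\}.
\end{equation}
The rescaling multiplies each of $\cF$, $\cI$ and $\cH$ by $T^{1/4}$. So \eqref{eq:free} and \eqref{eq:supp} give
\begin{equation}\label{eq:small}
2\int_{s_0}^\infty\cH[g_T]\dif s\leq\int_{s_0}^\infty\cI[g_T]\dif s\leq\eps^2\cF[g_T(s_0)]\leq C(s_0)\eps^2 .
\end{equation}
With $n_T=\int g_T\dif w$, \eqref{eq:CK} shows that $g_T-G_{n_T}\to0$ in $L^1_\loc((0,\infty);L^1)$.

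\step{Step 2. The limit equation.}
Let $J_T=\eps^{-1}\int wg_T\dif w$ and $P_T=\int w\otimes w\,g_T\dif w$. Then
\begin{equation}\label{eq:mom}
\partial_sn_T+\Div J_T=0,\qquad\Div P_T=-J_T-\eps^2\partial_sJ_T .
\end{equation}
Since $\int\nabla_wg_T^m\dif w=0$, the Cauchy--Schwarz inequality gives $\eps^2|J_T|^2\leq n_TI[g_T]$. By \eqref{eq:small}, $J_T$ is bounded in $L^2_\loc$. By Step 1 and \eqref{eq:supp}, $P_T-\nu(n_T)I_d\to0$ in $L^2_\loc$, where
\[
\nu(n)=\frac1d\int|w|^2G_n\dif w=\nu(1)\,n^k .
\]
Thus \eqref{eq:mom} shows that $\nabla_\xi\nu(n_T)$ is precompact in $H^{-1}_\loc((0,\infty)\times\R^d)$.

Apply the div--curl lemma to the fields $(n_T,J_T)$ and $(\nu(n_T),0)$. Along a subsequence, the weak limit of $n_T\nu(n_T)$ is the product of the weak limits of the factors. Since $\nu$ is strictly increasing, $n_T$ converges strongly in $L^1_\loc$. By \eqref{eq:mom}, its limit $\bar n$ solves
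\[
\partial_s\bar n=\nu(1)\Delta\bar n^k .
\]

\step{Step 3. Identification.}
By \eqref{eq:supp}, $\bar n(s)$ has mass $M$, is bounded by $Cs^{-3d/8}$, and is supported in $\{|\xi|\leq Cs^{3/8}\}$. Its initial trace is therefore $M\delta_0$, and $\int\bar n(s)^k\leq Cs^{-1/4}$.

Pierre's theorem \cite{P82} states that a nonnegative distributional solution of the porous-medium equation is determined by its initial measure, provided that it is bounded away from $s=0$ and that $\bar n$ and $\bar n^k$ are integrable on finite time strips. So $\bar n$ depends only on $M$, and $g_T\to G_{\bar n}$ in $L^1((1,2)\times\R^N)$.

The same argument applies to a solution $E$ of Lemma \ref{lem:ell} with mass $M$. Hence
\[
\int_1^2\|f(e^{Ts})-E(e^{Ts})\|_1\dif s\longrightarrow0\qquad(T\to\infty).
\]
Since $\|f(t)-E(t)\|_1$ is nonincreasing, it tends to zero. Lemma \ref{lem:ell}(b) completes the proof. \qed

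\subsection{Proof of Corollary \ref{cor:prob}}

(i) In the notation of Section \ref{sec:low}, $f(T)$ and $L^{-1}g_L(L)$ have the same velocity marginal. For $z=e^{Lr}\omega$ we have $L^{-1}\log|v|=r+L^{-1}\log|\omega_v|$, and the last term tends to zero for almost every $\omega$. Now use \eqref{eq:polar}, \eqref{eq:tail} and $R(T)=LR(1)$.

(ii) Under the density $\mathcal B(t)$, the variable $v-x/t$ is $O((\log t)^{-1/8})$. The law of $x/(t(\log t)^{3/8})$ is the stated one, as one sees by integrating \eqref{eq:B} in $v$.

(iii) The first assertion is part of Theorem \ref{thm:super}. Under the additional assumptions, $V$ is a continuous local martingale. It is bounded by Lemma \ref{lem:ell}(a), so it converges almost surely. \qed

\appendix

\section{Construction of the semigroup}\label{app:sg}

\begin{proof}[Proof of Proposition \ref{prop:sg}]
Let $f_0\in L^1_+\cap L^\infty$ and $\eps\in(0,1)$. Choose $a_\eps\in C_b^1(\R)$, bounded away from zero, with $a_\eps(u)=m(u+\eps)^{m-1}$ for $0\leq u\leq\|f_0\|_\infty$. By \cite[Theorem 4.1]{HWZ26}, the problem
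\[
Yu_\eps=\Div_v(a_\eps(u_\eps)\nabla_vu_\eps),\qquad u_\eps(0)=f_0,
\]
has a nonnegative weak solution $u_\eps\in C_w(\R_+;L^2)$ with $\nabla_vu_\eps\in L^2$ and constant mass. The chain rule holds for $u_\eps$ up to every fixed time \cite[Proposition 3.1]{HWZ26}. It gives $u_\eps\leq\|f_0\|_\infty$ and continuity in $L^2_\loc$. Since the mass is constant, $u_\eps\in C(\R_+;L^1)$. Thus $f_\eps=u_\eps+\eps$ solves \eqref{eq:main}.

Let $g_{\eps'}$ be constructed in the same way from $g_0$, with $\eps'\geq\eps$. Both $(f_\eps-g_{\eps'})_+$ and $(f_\eps^m-g_{\eps'}^m)_+$ are bounded by $C_\eps u_\eps$. Lemma \ref{lem:kato} and \eqref{eq:int} give
\begin{equation}\label{eq:lift}
\int(f_\eps-g_{\eps'})_+(t)\leq\int(f_0+\eps-g_0-\eps')_+ .
\end{equation}
In particular, $f_\eps$ is unique and decreases, as $\eps\downarrow0$, to a function $f=:S_tf_0$. This limit satisfies the weak formulation up to every time and has mass at most $M$. The cutoff argument used for \eqref{eq:int} shows that its mass equals $M$. Hence $u_\eps(t)\to f(t)$ in $L^1$ for every $t$. The contraction inequality, the semigroup property and the symmetries now follow from \eqref{eq:lift}.

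Contraction and Galilean invariance give an $L^1$ modulus of continuity for the translations of $f(t)$, locally uniformly in $t$. Together with weak continuity and conservation of mass, this yields $f\in C(\R_+;L^1)$.

For \eqref{eq:energy}, apply \eqref{eq:chain} to $u_\eps$ with $B(u)=(u+\eps)^q-\eps^q-q\eps^{q-1}u$, and use \eqref{eq:int}. The dissipation is $mq(q-1)f_\eps^{q+m-3}|\nabla_vf_\eps|^2$. Letting $\eps\to0$ and using lower semicontinuity gives \eqref{eq:energy} for $t_1=0$. The semigroup property gives the general case. Finally, $S_t$ extends to $L^1_+$ by continuity.
\end{proof}

We indicate why this is the solution of \cite{HWZ26}; the fact is not used in the proofs above. Each $u_\eps$ is a renormalized kinetic solution for the coefficient $a_\eps$. We have $u_\eps\to f$ boundedly and in $L^1$, and $a_\eps\to mu^{m-1}$ in $L^1(0,\|f_0\|_\infty)$. The limit argument of \cite[Section 5.2]{HWZ26} then shows that $f$ is a renormalized kinetic solution. Uniqueness among bounded mass-preserving solutions follows from the localized Kato inequality \cite[Lemma 6.1]{HWZ26} and the cutoff argument for \eqref{eq:int}. That lemma does not use the structural assumption of their existence theorem, so it also covers $m>1$.

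\section{The source solution of the conservation law}\label{app:source}

The flux $A$ is not Lipschitz at zero, so we include a proof of the uniqueness statement used in Section \ref{sec:low}.

\begin{lemma}\label{lem:source}
Let $\theta\geq0$ be a Kruzhkov entropy solution of \eqref{eq:cl} on $(0,\infty)\times\R$ which is bounded on $\{s\geq s_0\}$ for every $s_0>0$. Suppose that $\theta(s)$ has mass $M$ for almost every $s$, and that $\theta(s)\to M\delta_0$ narrowly as $s\to0$ outside a null set of times. Then $\theta=\theta_*$.
\end{lemma}

\begin{proof}
Let $u(s,r)=\int_r^\infty\theta(s,y)\dif y$ and
\[
A^*(p)=\sup_{\theta\geq0}\big(A(\theta)-p\theta\big)=\frac\Theta N\Big(\frac{N-1}{Np}\Big)^{N-1},\qquad p>0 .
\]
Fix a Lebesgue point $s_0>0$ of $s\mapsto\theta(s)\in L^1$. Let $\theta^\delta$ be the entropy solution with datum $\theta(s_0)+\delta$ at time $s_0$. On its range, $A$ is smooth and uniformly concave. By the Hopf--Lax formula \cite{L57}, $\theta^\delta=-\partial_ru^\delta$, where
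\[
u^\delta(s,r)=\inf_{y<r}\Big\{u(s_0,y)-\delta y+(s-s_0)A^*\Big(\frac{r-y}{s-s_0}\Big)\Big\}.
\]

Kruzhkov's doubling of variables \cite{K70}, which for a flux independent of $(s,r)$ needs only continuity of $A$, gives
\[
\partial_s|\theta-\theta^\delta|+\partial_r|A(\theta)-A(\theta^\delta)|\leq0 .
\]
Put $h(s)=\int|\theta-\theta^\delta|e^{-|r|/\ell}\dif r$. Since $A$ is H\"older continuous with exponent $1-1/N$,
\[
h(s)\leq2\ell\delta+C\ell^{\frac1N-1}\int_{s_0}^sh^{1-\frac1N},\qquad\text{and so}\qquad h(s)^{\frac1N}\leq(2\ell\delta)^{\frac1N}+C\ell^{\frac1N-1}s .
\]
Letting $\delta\to0$ and then $\ell\to\infty$ shows that $\theta^\delta\to\theta$ in $L^1_\loc$.

On the other hand, $u^\delta+\delta r$ decreases to the function $u^0$ given by the same formula with $\delta=0$. Thus $\partial_ru^0=\partial_ru$. Both functions vanish at $r=+\infty$, so $u=u^0$.

Now let $s_0\to0$. We have $0\leq u\leq M$, and $u(s_0,y)\to M\1_{\{y<0\}}$ uniformly away from $y=0$. Hence
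\[
u(s,r)=M\quad\text{for }r<0,\qquad u(s,r)=\min\{M,\ sA^*(r/s)\}\quad\text{for }r>0 .
\]
The two terms in the minimum agree at $r=R(s)$, and $-\partial_r[sA^*(r/s)]=\theta_{\bar c(s,r)}$. Therefore $\theta=\theta_*$.
\end{proof}

\end{document}
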